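# Terminal varieties with nef anti-canonical divisors and vanishing second Chern number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a terminal projective $n$-fold with $-K_X$ nef and $c_1(X)^{n-1}\not\equiv0$. We prove that $c_1(X)^{n-2}\cdot c_2(X)=0$ if and only if $X$ is crepant birational to the quotient of a locally constant Fano fibration over an elliptic curve by a cyclic group acting freely in codimension two. No abundance or nonvanishing hypothesis is needed. The result follows from a structure theorem for arbitrary nef divisors of numerical dimension $n-1$.

## 1. Introduction

Let $X$ be a terminal projective variety of dimension $n\geq2$ with $-K_X$ nef. Ou [Ou, Corollary 1.5] proved that $c_1(X)^{n-2}\cdot c_2(X)\geq0$, and H. Liu asked about the equality case.

**Question 1.1** ([IJL, Question 1.1(1)]). Which such $X$ satisfy $c_1(X)^{n-2}\cdot c_2(X)=0$?

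The vanishing of $c_2$ against *ample* classes is understood [Ou, IMM], but Question 1.1 uses a degenerate polarization. Iwai, Jiang and Liu [IJL] showed that equality never holds when $-K_X$ is big; an effective version is in [Liu]. They also answered the question for threefolds that are not rationally connected. For rationally connected threefolds they found a list of possible local indices and one example, but no structure theorem.

We answer the question in every dimension when $c_1(X)^{n-1}\not\equiv0$. A fibration is *locally constant* if it is the bundle associated with a homomorphism from the fundamental group of the base to the automorphism group of the fiber.

**Theorem 1.2.** *Let $X$ be a terminal projective variety of dimension $n\geq 2$ with $-K_X$ nef and $c_1(X)^{n-1}\not\equiv0$. Then $c_1(X)^{n-2}\cdot c_2(X)=0$ if and only if there is a crepant birational contraction $X\dashrightarrow X'/G$, where*

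1. *$X'\to E$ is a locally constant fibration over an elliptic curve, whose fiber is a canonical Fano variety;*
2. *$G$ is cyclic of order $1,2,3,4$ or $6$, and acts on $X'$ compatibly with a faithful action on $E$ by group automorphisms;*
3. *the action on $X'$ is free outside a subset of codimension at least three.*

The contraction cannot be omitted, even for smooth $X$ (Example 7.3). The theorem also controls the failure of anti-canonical abundance.

**Corollary 1.3.** *Let $X$ be a terminal projective $n$-fold with $-K_X$ nef and $\nu(-K_X)=n-1$. Then $\kappa(-K_X)\geq n-2$, unless $X$ has the structure described in Theorem 1.2.*

For every $n\geq3$ there are rationally connected exceptions with $\kappa(-K_X)=0$ (Example 7.2). So Theorem 1.2 cannot be reduced to the study of an anti-canonical fibration.

For a terminal threefold, let $\mathcal R_X$ be the collection of indices in Reid's basket.

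**Corollary 1.4.** *Let $X$ be a rationally connected terminal projective threefold with $-K_X$ nef, $K_X^2\not\equiv0$ and $c_1(X)\cdot c_2(X)=0$. Then $X$ is crepant birational to a cyclic quotient of a Du Val del Pezzo bundle over an elliptic curve, and $\mathcal R_X$ is one of*
$$\{2^{16}\},\quad\{3^9\},\quad\{2^6,4^4\},\quad\{2^5,3^4,6\}.$$
*Each occurs with $\kappa(-K_X)=2$ and with $\kappa(-K_X)=0$.*

These statements come from a theorem on arbitrary nef divisors.

**Theorem 1.5.** *Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $L$ be a nef divisor with $\nu(L)=n-1$ and $K_X\cdot L^{n-1}=0$. Then*
$$(2c_2(X)-c_1(X)^2)\cdot L^{n-2}\geq0.$$
*If equality holds, there are a finite Galois cover $\hat X\to X$ with group $G$ and an equivariant dominant rational map $\hat X\dashrightarrow E$ to an elliptic curve, such that*

1. *$G$ acts faithfully on $E$ by group automorphisms;*
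2. *every component $D$ of the branch divisor satisfies $L^{n-2}\cdot D\equiv0$;*
3. *$L$ is big on the general fibers of $\hat X\dashrightarrow E$.*

**Remark 1.6.** We do not treat the case $c_1(X)^{n-1}\equiv0$, which is much less rigid. The vanishing is automatic if $\nu(-K_X)\leq n-3$. For $\nu(-K_X)=n-2$ it holds on every product of a Fano manifold with two rational surfaces having $-K$ nef and $K^2=0$.

The proof of Theorem 1.5 has four parts. In §3 the Chern class equality is turned into weak positivity of a twisted cotangent bundle. In §4 we deduce that the fibers of a canonical fibration attached to $L$ have finite covers that are parallelizable on a large open set. In §5 we show that these covers have irregularity one. In §6 we show that the resulting elliptic curves cannot degenerate.

The idea of comparing vanishing orders along a diagonal and at a general point, used in §4, comes from OpenAI's proof of canonical nonvanishing [OAI]. Its Wronskian form is due to Cao and Păun [CaP]. They use a $\mathbb P^1$-bundle built from $K_X$, whereas we use a principal bundle built from the cotangent bundle. We use none of their results. Proposition 3.1 was suggested by the stability of Minkowski's quadratic inequality [SvH].

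We work over $\mathbb C$. Projective bundles parametrize quotients. The letters $c,C$ denote positive constants that may change from line to line.

## 2. Nef divisors of numerical dimension $n-1$

A *corank one pair* $(X,L)$ is a normal projective variety of dimension $n\geq1$ with a nef Cartier divisor such that $\nu(L)=n-1$. Pullbacks of $L$ are again written $L$. Fix a very ample $H$, and put $\alpha=L^{n-1}$ and $L_t=L+tH$ for $0<t\leq1$.

**Definition 2.1.** A subvariety of codimension one or two is *horizontal* if $L$ is big on it. A prime divisor $D$ is *vertical* if it is not horizontal, and *null* if $L^{n-2}\cdot D\equiv0$. An open set is *large* if it meets every horizontal divisor.

Under a generically finite morphism, the horizontal divisors upstairs are exactly those dominating horizontal divisors. Degrees, slopes and stability refer to $\alpha$ unless an ample class is indicated. Degrees are integers, and depend only on the restriction to a large open set.

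Suppose that $X$ is smooth and $n\geq2$, and write $\langle D,D'\rangle=D\cdot D'\cdot L^{n-2}$. We use three standard facts.

**(2.1)** If $D\cdot\alpha=0$, then $\langle D,D\rangle\leq0$. Equality forces $\langle D,-\rangle$ to be a multiple of $\alpha$. This is the Hodge index theorem.

**(2.2)** All subsheaves $\mathcal S$ of a fixed torsion-free sheaf satisfy $\mu_{L_t}(\mathcal S)\leq\mu(\mathcal S)+Ct$. Indeed, the fixed sheaf embeds in a sum of copies of $\mathcal O(CH)$.

**(2.3)** If $|M|$ has no fixed component, then $M\cdot L^{n-2}\cdot H\geq c\,M\cdot H^{n-1}$, with $c$ independent of $M$. Indeed, on a general hyperplane section $M$ is still movable and $L-cH$ is big.

Let $k(X)$ be the set of rational functions without horizontal poles. Principal divisors have degree zero, so $k(X)$ is a field. For $X'\to X$ generically finite, characteristic polynomials show that $k(X')$ is the algebraic closure of $k(X)$ in $\mathbb C(X')$.

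**Lemma 2.2.** *Let $f\colon X_1\to Z$ be a morphism of smooth projective models inducing $k(X)\subset\mathbb C(X)$. Let $F$ be a very general fiber, and $d=\dim F$.*

1. *A subvariety through a very general point on which $L$ is not big is swept out by fibers of $f$.*
2. *We have $d\geq1$, the pair $(F,L)$ has corank one, and $\alpha$ is numerically a positive multiple of $L^{d-1}\cdot F$.*
3. *The normal sheaf of a foliation pulled back from $Z$ has degree zero.*

*Proof.* (1) The subvariety is a very general member of a covering family $X'\to S$. After cutting $S$, we may assume that $X'\to X$ is generically finite. Since $L$ is not big on the fibers, it is not big on the preimage of a general divisor of $S$. So $\mathbb C(S)\subset k(X')$, which is algebraic over $k(X)$.

(2) Let $N$ be the pullback of a very ample divisor on $Z$. Then $N\cdot\alpha=0$, so $N\cdot L_t^{n-1}\leq Ct$, while $L_t^n\geq t$. By Siu's inequality, $L_t-cN$ is big with $c$ independent of $t$. Hence $(L+N)^n=0$. In particular $d\geq1$ and $L^d\cdot F=0$. By (1), $L$ is big on a very general hyperplane section of $F$, so $\nu(L|_F)=d-1$.

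The classes $\gamma_j=L^{n-1-j}N^j$ are nonzero for $j=0$ and $j=n-d$. By log-concavity they are nonzero in between. The classes $L,N$ are isotropic and orthogonal for the form defined by $L^{n-2-j}N^j$. So $\gamma_j$ and $\gamma_{j+1}$ are proportional by the Hodge index theorem.

(3) Horizontal divisors dominate $Z$, so $f$ is smooth at their generic points. The pullback of a nonzero rational differential form on $Z$ thus has no horizontal zeros or poles. ∎

We call a corank one pair *simple* if $L$ is big on every proper subvariety through a very general point. The fiber $(F,L)$ above is simple. A simple pair has $k=\mathbb C$ and only countably many vertical divisors. Its generically finite covers are simple.

For the rest of this section, $X$ is smooth and $n\geq2$. Put $\delta(\mathcal G)=-\operatorname{ch}_2(\mathcal G)\cdot L^{n-2}$.

**Lemma 2.3.** *Let $\mathcal G$ be torsion-free and semistable of degree zero. Then $\delta(\mathcal G)\geq0$. If $\delta(\mathcal G)=0$, then $\mathcal G$ is locally free at the generic point of every horizontal subvariety of codimension two, and its saturated subsheaves of degree zero are subbundles there.*

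*Proof.* As $\delta$ is additive, for the inequality we may assume that $\mathcal G$ is stable of rank $r$. By (2.2), it is $L_t$-stable for small $t$. Bogomolov's inequality for $\Delta=2rc_2-(r-1)c_1^2$, together with (2.1), gives
$$2r\,\delta(\mathcal G)=\Delta(\mathcal G)\cdot L^{n-2}-\langle c_1(\mathcal G),c_1(\mathcal G)\rangle\geq0.$$
In general $\delta(\mathcal G)=\delta(\mathcal G^{\vee\vee})+L^{n-2}\cdot[\mathcal G^{\vee\vee}/\mathcal G]$, which gives local freeness. The last claim follows by applying this to the quotient. ∎

**Lemma 2.4.** *Assume $K_X\cdot\alpha=0$.*

1. *The tangent sheaf $\mathcal T_X$ is semistable. In particular $\delta(\mathcal T_X)\geq0$.*
2. *If $\delta(\mathcal T_X)=0$, then every reduced vertical divisor $D$ satisfies $\langle D,D\rangle=0$. Its singular locus contains no horizontal subvariety of codimension two in $X$.*

*Proof.* (1) Otherwise the maximal destabilizing subsheaf $\mathcal F$ has positive degree, and is an algebraically integrable foliation by [CP, Theorem 1.1]. If $L$ is big on its general leaves, then $K_{\mathcal F}+sL$ is pseudo-effective for $s\gg0$ by [Dru, Proposition 4.1]. This gives $\deg\mathcal F\leq0$. If not, then $\deg\mathcal F=0$ by Lemma 2.2(1),(3). Both are contradictions.

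(2) Let $\Sigma$ be the codimension two cycle of the Jacobian scheme of $D$. The cokernel of $\mathcal T_X(-\log D)\subset\mathcal T_X$ is the Jacobian ideal in $\mathcal O_D(D)$. Hence
$$0\leq\delta(\mathcal T_X(-\log D))=\tfrac12\langle D,D\rangle-L^{n-2}\cdot\Sigma.$$
Now use (2.1). ∎

We also need a standard estimate for direct images.

**Lemma 2.5.** *Let $\mathcal R$ be a vector bundle on $X$. Let $Y$ be a smooth projective variety with a morphism $Y\to\mathbb P(\mathcal R)$ that is birational onto its image. Assume that $\pi\colon Y\to X$ is surjective of relative dimension $g$, and let $\xi$ be the pullback of $\mathcal O(1)$. For an effective $\mathbb Q$-divisor $B\equiv\xi+\pi^*N$ and an integer $b\geq1$, put*
$$\mathcal M=\mathcal O_Y(K_{Y/X}+(b+g+1)\xi)\otimes\mathcal J(bB),\qquad\mathcal S=\pi_*\mathcal M.$$
*Then $\mathcal S$ generates $\mathcal M$ on the generic fiber, wherever $Y$ maps isomorphically to its image. For every ample $\mathbb Q$-divisor $A$,*
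$$\mu_A(\mathcal S)\geq(g+1)\mu_{\min,A}(\mathcal R)-bN\cdot A^{n-1}.$$

*Proof.* The first claim follows from Nadel vanishing and Castelnuovo–Mumford regularity. For the second, restrict to a Mehta–Ramanathan general curve. Over it, $\xi$ minus $\mu_{\min}(\mathcal R)$ times a fiber is nef. Since $(b+g+1)\xi-bB\equiv(g+1)\xi-b\pi^*N$, the bound is the semipositivity of direct images of twisted relative canonical sheaves [PT]. ∎

## 3. Positivity from the Chern class equality

Let $N\in N^1(X)_{\mathbb R}$. We say that $\mathcal G\langle N\rangle$ is *weakly positive* if, for every $\mathbb Q$-divisor $N'$ with $N'-N$ ample, $\operatorname{Sym}^l\mathcal G\otimes\mathcal O(lN')$ is generically generated for sufficiently divisible $l$. This condition is closed in $N$.

We use the following case of a theorem of Fang and Ma.

**Theorem** ([FM], numerical criterion, with $\Lambda=\Omega$). *Let $A$ be a Kähler class on a compact Kähler $n$-fold, $n\geq 2$. Let $\Omega$ be a smooth closed strictly positive $(n-1,n-1)$-form, and $\kappa=A\cdot[\Omega]/A^n$. If $n\kappa A^{n-1}\cdot D>[\Omega]\cdot D$ for every prime divisor $D$, then some Kähler form $\omega\in A$ satisfies $\omega\wedge\Omega=\kappa\,\omega^n$.*

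**Proposition 3.1.** *Let $A$ be an ample $\mathbb Q$-divisor on a smooth projective $n$-fold $X$, $n\geq2$. Let $\mathcal E$ be an $A$-polystable bundle of rank $r\geq2$, and $\pi\colon\mathbb P(\mathcal E)\to X$ the projection. There is a constant $C_{n,r}$, depending only on $n$ and $r$, with the following property. For every*
$$s>C_{n,r}\sqrt{(\Delta(\mathcal E)\cdot A^{n-2})\,A^n}$$
*there is a $\mathbb Q$-divisor $N$ with $\xi+\pi^*N$ big and $\mu_A(\mathcal E)+N\cdot A^{n-1}\leq s$.*

*Proof.* Put $\zeta=\xi-\pi^*c_1(\mathcal E)/r$. If no such $N$ exists, the affine space $\{\zeta+\pi^*M\mid M\cdot A^{n-1}=s\}$ misses the big cone. By separation and [BDPP], there is a nonzero movable curve class $\gamma$ with $\pi_*\gamma=aA^{n-1}$ and $\zeta\cdot\gamma\leq-as$, where $a\geq0$. If $a=0$, then $\gamma$ is a positive multiple of a line in a fiber, so $\zeta\cdot\gamma>0$. Hence we may take $a=1$.

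By [Tom], $\gamma$ is a limit of classes of smooth closed strictly positive forms $\Phi$ of bidimension $(1,1)$. The form $\Omega=\pi_*\Phi$ is smooth, closed and strictly positive, and numerically close to $A^{n-1}$. As $A^{n-1}$ is positive on all nonzero pseudo-effective classes, the theorem of Fang and Ma applies. It gives $\omega\in A$ with $\omega\wedge\Omega=\kappa\omega^n$ and $\kappa$ close to $1$.

Take a Hermitian–Einstein metric on $\mathcal E$ for $\omega$ [UY], with trace-free curvature $\Theta$. The induced form in the class $\zeta$ is at least $-C|\Theta|_\omega\,\pi^*\omega$. By Cauchy–Schwarz and the Chern–Weil formula for $\|\Theta\|_{L^2}$,
$$-\zeta\cdot[\Phi]\leq C\int_X|\Theta|_\omega\,\omega\wedge\Omega=C\kappa\int_X|\Theta|_\omega\,\omega^n\leq \kappa\, C_{n,r}\sqrt{(\Delta(\mathcal E)\cdot A^{n-2})A^n}.$$
In the limit this contradicts $\zeta\cdot\gamma\leq-s$. ∎

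**Theorem 3.2.** *Let $(X,L)$ be a smooth corank one pair with $n\geq2$. Let $\mathcal G$ be a semistable bundle of degree zero with $\delta(\mathcal G)=0$. Then $\mathcal G\langle N\rangle$ is weakly positive for some $N\in N^1(X)_{\mathbb R}$ with $N\cdot\alpha=0$.*

*Proof.* We may assume that $\mathcal G$ has rank $r\geq2$, and we may blow up $X$. Put $\mathcal V=\operatorname{Sym}^{r+1}\mathcal G$ and $\Lambda=\bigwedge^\bullet\mathcal V$. We first perturb $\mathcal G$ so that $\mathcal V$ becomes stable.

*Step 1: weights.* Let $D$ be a prime divisor and $p$ a hyperplane in the generic fiber of $\mathcal G|_D$. Choose a basis with $p=\langle e_2,\dots,e_r\rangle$. Give $e_1$ weight $1-1/r$ and the other vectors weight $-1/r$. This defines an increasing filtration of $\Lambda|_D$ depending only on $p$. A vector of weight $\leq0$ for all $p$ generates a representation of $\mathrm{SL}_r$ without positive weights, so it is invariant.

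Choose successively general members $H_1,H_2,\dots\in|H|$ and general hyperplanes $p_i$ along them. For a finite set $I$, let $\Lambda_I$ be the sum of all degree zero subsheaves of $\Lambda$ that have weight $\leq0$ along $H_i$ for all $i\in I$. It has degree zero, so it is saturated along horizontal divisors. Unless $\Lambda_I$ consists of $\mathrm{SL}_r$-invariants, adding a later index to $I$ lowers its rank. So $\Lambda_I$ consists of invariants whenever $|I|\geq\operatorname{rk}\Lambda$.

For a saturated $0\neq\mathcal S\subsetneq\mathcal V$, let $w_i(\mathcal S)\in\frac1r\mathbb Z$ be the weight of $\det\mathcal S$ along $H_i$. These weights are bounded. The line $\det\mathcal S$ is not invariant, because $\operatorname{Sym}^{r+1}$ is irreducible. So if $\deg\mathcal S=0$, fewer than $\operatorname{rk}\Lambda$ of the $w_i(\mathcal S)$ are nonpositive. We fix enough divisors $H_i$ that
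$$\textstyle\sum_iw_i(\mathcal S)\geq1\quad\text{whenever }\deg\mathcal S=0.$$

*Step 2: a stable perturbation.* Blow up so that the $H_i$ are smooth and disjoint and the $p_i$ are subbundles. The numbers $H_i\cdot\alpha$ remain equal and positive. From now on $H$ is very ample on the blow-up.

For $m\gg0$, take a smooth Galois cover $\rho\colon X_m\to X$ with $\rho^*H_i=mH_i'$ and $H_i'$ smooth. We divide all intersection numbers on $X_m$ by $\deg\rho$. Let $\mathcal G'\subset\rho^*\mathcal G$ be the bundle of sections lying in $p_i$ along each $H_i'$, and put $\mathcal V'=\operatorname{Sym}^{r+1}\mathcal G'$.

Every Galois-invariant saturated subsheaf of $\mathcal V'$ has the form $\mathcal S'=\rho^*\mathcal S\cap\mathcal V'$. Computing colengths in the bases above gives
$$\mu_{L_t}(\mathcal S')-\mu_{L_t}(\mathcal V')=\mu_{L_t}(\mathcal S)-\mu_{L_t}(\mathcal V)-\frac1{m\operatorname{rk}\mathcal S}\sum_iw_i(\mathcal S)\,H_i\cdot L_t^{n-1}.$$
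Take $t=\tau/m$ with $\tau$ small and rational. Either $\deg\mathcal S=0$ or $\deg\mathcal S\leq-1$. So Step 1 and (2.2) give, for $0\neq\mathcal S'\neq\mathcal V'$,
$$\mu_{L_t}(\mathcal S')\leq\mu_{L_t}(\mathcal V')-c/m,\tag{3.1}$$
with $c$ independent of $m$ and $\tau$. In particular $\mathcal G'$ is stable as an equivariant bundle, hence $L_t$-polystable.

*Step 3: weak positivity.* We have $\Delta(\mathcal G')\cdot L_t^{n-2}\leq C/m$ and $L_t^n\leq C\tau/m$. Apply Proposition 3.1 and average over the Galois group. We obtain an invariant effective divisor $B\equiv\xi+\pi^*N$ on $\mathbb P(\mathcal G')$ with
$$\mu_{L_t}(\mathcal G')+N\cdot L_t^{n-1}\leq C\sqrt\tau/m.$$
Lemma 2.5, with $b=r+1$, gives a nonzero invariant subsheaf of $\mathcal V'\otimes\det\mathcal G'$. Its slope falls short of the full slope by at most $C\sqrt\tau/m$. Fix $\tau$ so small that (3.1) forces this subsheaf to have full rank. Then $(r+1)B$ is klt on the generic fiber.

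By weak positivity of direct images [PT], applied on a finite cover where $N$ is integral,
$$\pi_*\mathcal O(K_{\mathbb P(\mathcal G')/X_m}+(r+1)\xi)\langle(r+1)N\rangle=(\mathcal G'\otimes\det\mathcal G')\langle(r+1)N\rangle$$
is weakly positive. This descends to $X$. Thus, for a sequence $t\to0$, there are $N_t$ with $\mathcal G\langle N_t\rangle$ weakly positive and $N_t\cdot L_t^{n-1}\leq Ct$.

*Step 4: the limit.* Add $tH$ to $N_t$, and choose $l$ with $\operatorname{Sym}^l\mathcal G\otimes\mathcal O(lN_t)$ generically generated. Subtract from $lN_t$ the common zero divisor of the sections. Since $\mathcal G$ is a subbundle of a sum of copies of $\mathcal O(CH)$, the system $|l(N_t+CH)|$ now has no fixed component.

Semistability gives $N_t\cdot\alpha\geq0$, and $N_t\cdot L^{n-1-i}H^i\geq-C$ for all $i$. Expanding $N_t\cdot L_t^{n-1}\leq Ct$, we get $N_t\cdot\alpha\leq Ct$ and $N_t\cdot L^{n-2}H\leq C$. By (2.3), the classes $N_t+CH$ are bounded. Any limit point $N$ of the $N_t$ works. ∎

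## 4. Simple pairs

This section proves the following result.

**Theorem 4.1.** *Let $(F,L)$ be a smooth simple pair of dimension $d\geq2$ with $K_F\cdot\alpha=0$. Suppose that $(\Omega_F\oplus\mathcal O_F)\langle N\rangle$ is weakly positive for some $N$ with $N\cdot\alpha=0$. Then a large open subset of $F$ has a finite étale cover with trivial tangent bundle.*

The hypothesis implies that $\Omega_F$ is semistable, and that $N$ and $K_F+dN$ are pseudo-effective. Replace $N$ by $K_F+(d+1)N$. Since $\mathcal T_F=\bigwedge^{d-1}\Omega_F\otimes\mathcal O(-K_F)$, the twist $\mathcal T_F\langle N\rangle$ is then weakly positive too.

### 4.1. A principal bundle

Consider the category of semistable sheaves of degree zero, whose morphisms are the rational homomorphisms without horizontal poles. Images have degree zero, so they are saturated along horizontal divisors. Tensor products are semistable, by (2.2) and the ample case. So this is a rigid abelian tensor category with $\operatorname{End}(\mathcal O_F)=k(F)=\mathbb C$. The stalks at the generic points of $F$ and of the horizontal divisors are fiber functors.

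By [Del, Corollaire 6.20], the subcategory generated by $\Omega_F$ is the category of representations of a subgroup $\Pi\subset\mathrm{GL}_d$. The fiber functors give a principal $\Pi$-subbundle $\pi\colon P\to U$ of the frame bundle, over a large open set $U$, with the following property.

**(P)** The bundles associated with $P$ are semistable of degree zero. Their subsheaves of degree zero come, generically, from subrepresentations.

In particular $H^0(P,\mathcal O_P)=\mathbb C$, so $P$ is irreducible. Put $g=\dim\Pi$. If $g=0$, then $P$ is the required cover. So assume $g\geq1$, and fix a subgroup $T\subset\Pi$ isomorphic to $\mathbb G_m$ or $\mathbb G_a$. Eigenvectors always refer to $T$, acting diagonally on products.

After a blow-up, $D=F\setminus U$ is a divisor. Let $\mathcal R$ be the pullback of $\mathcal O\oplus\Omega^{\oplus d}\oplus\mathcal T^{\oplus d}$ from the original $F$, tensored with $\mathcal O(D)$. Then $P$ is closed in an affine chart of $\mathbb P(\mathcal R)|_U$. Let $\pi\colon Y\to F$ be the functorial resolution of its closure. It is $\Pi$-equivariant and étale locally trivial over $U$. The tautological class $\xi$ has an invariant section vanishing exactly on $Y\setminus P$. We need two further properties.

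**(T)** On $\pi_*\mathcal O(k\xi)$, the weights of $T$, or its order of unipotence, are $O(k)$. Each eigensubsheaf has rank $O(k^{g-1})$, since an eigenfunction on a fiber is determined by its restriction to a general hyperplane.

**(F)** A nonzero section of $\Omega_Y^{\otimes j}\otimes\mathcal O(k\xi+\pi^*M)$ has a nonzero *leading coefficient* in $H^0(Y,(k+Cj)\xi+\pi^*M)$. It vanishes at points of $P$ to at least the same order, and is an eigenvector if the section is one.

To see (F), note that $\Omega_P$ is an extension of the trivial bundle $\Omega_{P/U}$ by the trivial bundle $\pi^*\Omega_U$. So it has a $T$-stable filtration whose graded pieces are trivial line bundles generated by eigenvectors. These generators have finite order along $Y\setminus P$. Take the leading term for the induced lexicographic filtration.

### 4.2. Multiplicity estimates

Choose integers $1\ll q\ll\lambda\ll m$, in this order, with $m$ sufficiently divisible. Constants do not depend on them. Put
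$$A=\lambda L+\lambda^{1-d}H.$$
Then $c\leq A^d\leq C$ and $A^{d-1}=\lambda^{d-1}\alpha+O(1/\lambda)$. Since $F$ is simple,
$$A^s\cdot V\geq\lambda^s\tag{4.1}$$
for every subvariety $V$ of dimension $0<s<d$ through a very general point.

Choose a $\mathbb Q$-divisor $Q$ so close to $qN+2A$ that $Q-qN-A$ is ample, $Q\cdot A^{d-1}\leq C$ and $Q\cdot\alpha\leq C\lambda^{1-d}$. Put
$$\mathcal L=q\xi+\pi^*Q.$$
Since $Q-A$ is big, $m(\mathcal L-\pi^*A)$ has a nonzero invariant section. Weak positivity of $\mathcal R\langle N\rangle$ shows that $m\mathcal L$ is free over a dense open subset of $F$, and that
$$h^0(Y,m\mathcal L)\geq c(qm)^g\,h^0(F,mA)\geq cq^gm^{d+g}.\tag{4.2}$$

For upper bounds we use [Lan, Theorem 3.3]. For $H_0$ very ample, a torsion-free sheaf of rank $r$ with $\mu_{\max,H_0}\geq0$ has
$$h^0\leq rH_0^d\binom{\mu_{\max,H_0}/H_0^d+\log(r+1)+d}{d}.\tag{4.3}$$
Subsheaves of $\pi_*\mathcal O(k\xi)$ have degree $\leq0$ by (P). Their slopes against each $L^{d-1-i}H^i$ are at most $Ck$, because they embed in the $Ck$-jets along a fixed multisection. Their $A$-slopes are therefore at most $Ck/\lambda$. Applying (4.3) with a multiple of $A$ gives
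$$h^0(F,\mathcal S\otimes\mathcal O(2mQ))\leq Cm^d\operatorname{rk}\mathcal S\qquad\text{for }\mathcal S\subset\pi_*\mathcal O(k\xi),\ k\leq3qm.\tag{4.4}$$
In particular $\operatorname{vol}(\mathcal L)\leq Cq^g$.

The next statement plays the role of Roth's lemma. We write $Y_x$ and $P_x$ for the fibers over $x\in U$.

**Lemma 4.2.** *Fix $0<\varepsilon\leq1$, and let $\lambda$ be large in terms of $q$ and $\varepsilon$. Let $\sigma$ be a section of $m\mathcal L\boxtimes qm\xi$ on $Y\times Y_x$. Suppose that $\sigma$ has multiplicity at least $\varepsilon qm$ along a subvariety $V$ dominating $F$. Then, for every $(y_1,y_2)\in V\cap(P\times P_x)$, it has multiplicity at least $\varepsilon qm/(3g)$ along $Y\times\{y_2\}$.*

*Proof.* We work on the component containing $V$, where we may assume $\sigma\neq0$. Put $B=\operatorname{div}(\sigma)/(qm)$ and $b=\lceil2g/\varepsilon\rceil$. As $V$ has codimension at most $2g$, the ideal $\mathcal J(bB)$ vanishes along $V$.

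Apply Lemma 2.5 to the Segre map and to $L_t$, and let $t\to0$. The sheaf $\mathcal S$ has rank bounded in terms of $b$, and $\mu(\mathcal S)\geq-bQ\cdot\alpha/q$. For $\lambda$ large this gives $\deg\mathcal S>-1$, so $\deg\mathcal S\geq0$.

The relative canonical bundle of $P\times P_x$ is trivial, so $\mathcal S|_U\subset\pi_*\mathcal O_P\otimes\mathbb C[P_x]$. By (P), $\mathcal S$ comes from a subspace of $\mathbb C[\Pi]\otimes\mathbb C[P_x]$ stable under translation in the first variable. Over the generic point of $F$, the zero locus of $\mathcal J(bB)$ in $P\times P_x$ thus has the form $P\times\Sigma$ with $\Sigma$ closed. Now $y_2\in\Sigma$, so $bB$ has multiplicity at least $1$ along $Y\times\{y_2\}$. ∎

Put
$$\theta_1=\frac{g-1}{d+g-1}\ <\ \theta_2=\frac{2g-1}{2d+2g-1}\ <\ \theta=\frac g{d+g}.$$
On $F\times F$, we write $A$ for the sum $A_1+A_2$ of the two pullbacks.

**Lemma 4.3.** *There is a constant $C_0$ with the following property. Let $i\in\{1,2\}$ and $b\geq C_0q^{\theta_i}$. Let $W\subset H^0(Y,m\mathcal L)^{\otimes i}$ be an eigenspace such that, at a general point of $Y^i$, some nonzero member vanishes to order at least $bm$. Then through a very general point of $Y^i$ passes a $T$-stable subvariety $V$ such that*

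1. *some nonzero $\sigma\in W$ has multiplicity at least $cbm$ along $V$;*
2. *the image $\Gamma\subset F^i$ of $V$ has dimension $s>0$, and $A^s\cdot\Gamma\leq Cq^{2g}$.*

*Proof.* We use the method of [EKL]. Put $\ell=\dim Y^i$ and $h=\lfloor bm/(\ell+1)\rfloor$. Let $W_j(y)\subset W$ consist of the sections vanishing to order at least $jh$ at $y$. For $1\leq j\leq\ell+1$, their base loci form an increasing chain of proper $T$-stable subsets containing $y$. So two consecutive ones, for $j$ and $j+1$, share a component $V\ni y$.

Let $y$ vary. Derivatives in $y$ of order at most $h$ carry families of sections in $W_{j+1}(y)$ into $W_j(y)$, so these derivatives vanish on $V$. Since the varieties $V$ cover $Y^i$, all members of $W_{j+1}(y)$ have multiplicity at least $h$ along $V$. This proves (1).

Let $e=\dim V-s$. We have $e\geq1$, because $V$ is $T$-stable. Let $\beta$ be the free part of $|m\mathcal L^{\boxtimes i}|$ on a resolution of its base locus. Intersecting general members of $W_{j+1}(y)$ gives
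$$h^{\ell-e-s}\,V\cdot\beta^e\cdot A^s\leq\beta^{\ell-s}\cdot A^s\leq m^{-s}\operatorname{vol}(2m\mathcal L^{\boxtimes i})\leq Cq^{ig}m^{\ell-s}.$$
Also $V\cdot\beta^e\cdot A^s\geq(qm)^eA^s\cdot\Gamma$. Hence
$$b^{\ell-e-s}A^s\cdot\Gamma\leq Cq^{ig-e}.$$
If $s=0$, then $e\geq1$ gives $b\leq Cq^{\theta_i}$, which we exclude by the choice of $C_0$. ∎

**Corollary 4.4.** *A nonzero section of $m\mathcal L$ has multiplicity less than $C_0q^{\theta_1}m$ along the $T$-orbit of a very general point of $Y$.*

*Proof.* Otherwise the $T$-stable space of sections with this multiplicity contains an eigenvector, and Lemma 4.3 applies with $i=1$. By (4.1), $\Gamma=F$. Lemma 4.2, applied to $\sigma\boxtimes1$, then gives $\sigma=0$. ∎

### 4.3. The Wronskian

**Proposition 4.5.** *There is an eigenspace $W\subset H^0(Y,m\mathcal L)^{\otimes2}$ such that, at a general point of $Y\times Y$, some nonzero member of $W$ vanishes to order at least $cq^\theta m$.*

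*Proof.* By (T) and (4.2), some eigenspace $W$ has dimension
$$w\geq cq^{2g-1}m^{2d+2g-1}.$$
It is stable under $T\times T$, since $T$ is commutative.

Filter $W$ by the order of vanishing along the diagonal. The $j$-th graded piece embeds in an eigenspace of $H^0(Y,\operatorname{Sym}^j\Omega_Y\otimes\mathcal O(2m\mathcal L))$. By (F), (T) and (4.4), vanishing to order $a\leq cqm$ imposes at most $Ca^{d+g}(qm)^{g-1}m^d$ conditions. So for $a=\lfloor cq^\theta m\rfloor$, a subspace of dimension at least $w/2$ vanishes to order $a$ along the diagonal.

Suppose that all nonzero members of $W$ have order less than $a/4$ at a general point. Let $w_j$ be the dimension of the $j$-th graded piece of $W$ for the order at such a point, and put $J=\sum jw_j\leq wa/4$. Wedging the leading terms of an adapted basis defines the Wronskian, a nonzero rational section
$$\mathcal W\quad\text{of}\quad\bigotimes_j\bigwedge^{w_j}\operatorname{Sym}^j\Omega_{Y\times Y}\otimes\mathcal O(wm\mathcal L\boxtimes wm\mathcal L).$$
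In local coordinates its components are, up to constants, determinants $\det(\partial^{I_u}\sigma_v)$. Here $(\sigma_v)$ is any basis of $W$ and $\sum|I_u|=J$. Hence $\mathcal W$ is regular, and it vanishes along the diagonal to order at least $wa/2-J\geq wa/4$.

Being canonically attached to $\det W$, the section $\mathcal W$ is an eigenvector for $T\times T$. Restrict it to $Y\times\{y\}$ with $y$ very general, and take a leading coefficient. Since $CJ\leq qwm$, multiplying by an invariant section gives a nonzero eigensection of $2wm\mathcal L$. Its multiplicity along $Ty$ is at least $wa/4$. Corollary 4.4 gives $a\leq8C_0q^{\theta_1}m$, which is false for large $q$. ∎

### 4.4. Correspondences

**Proposition 4.6.** *Through a very general point of $F\times F$ passes a $d$-dimensional subvariety $\Gamma$ that dominates both factors and satisfies $(L_1+L_2)^d\cdot\Gamma=0$.*

*Proof.* Since $\theta>\theta_2$, Proposition 4.5 and Lemma 4.3 give $V$, $\Gamma$ and $\sigma$, where $\sigma$ has multiplicity at least $h=cq^\theta m$ along $V$. By (4.1) and the bound on $A^s\cdot\Gamma$, the images and general fibers of both projections of $\Gamma$ have dimension $0$ or $d$. If $\Gamma$ is generically finite over both factors, then
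$$(L_1+L_2)^d\cdot\Gamma\leq\lambda^{-d}A^d\cdot\Gamma<1,$$
and we are done.

Otherwise, up to symmetry, $\Gamma=F\times\Gamma_2$. Take a very general point $(y_1,y_2)\in V$ and put $x=\pi(y_2)$. The component $V_x$ of $V\cap(Y\times Y_x)$ through this point is $T$-stable and dominates $F$.

Trivialize the second factor near $x$, and expand $\sigma=\sum\sigma_Iu^I$ in local coordinates $u$ at $x$. For $|I|\leq h/2$, the coefficient $\sigma_I$ has multiplicity at least $h/2$ along $V_x$. By Lemma 4.2, it has multiplicity at least $ch$ along $Y\times Ty_2$. So $\sigma$ itself has multiplicity at least $ch$ there. Restricting $\sigma$ to $\{y\}\times Y$ for general $y$ contradicts Corollary 4.4. ∎

*Proof of Theorem 4.1.* The correspondences of Proposition 4.6 contain a covering family. Fix a very general member $\Gamma$, and fix $q$. We now let $\lambda$ grow again.

Take a resolution $\Gamma'$ on which the torsion-free normal sheaf $\mathcal N$, a quotient of $p_1^*\mathcal T_F\oplus p_2^*\mathcal T_F$, is locally free. It is generically generated by sections, because the family is covering. We claim that $\deg\mathcal N=0$ for the corank one pair $(\Gamma',L_1+L_2)$.

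Suppose not. After a blow-up there is an exact sequence of bundles
$$0\to\mathcal N_0\to\mathcal N^\vee\to\mathcal N_1\to0$$
with $\mu_{\max}(\mathcal N_0)\leq0$, $\mathcal N_1\neq0$ and $\mu_{\max}(\mathcal N_1)<0$. Fix $b>C_0q^{\theta_1}$, and allow constants to depend on $b$ and $\Gamma$. Vanishing to order $bm$ along $\Gamma$ imposes on $H^0(F\times F,mA)$ at most
$$\sum_{i\leq j\leq bm}h^0(\Gamma',\operatorname{Sym}^{j-i}\mathcal N_0\otimes\operatorname{Sym}^i\mathcal N_1\otimes\mathcal O(mA))$$
conditions.

Polarize $\Gamma'$ by $\lambda(L_1+L_2)+\lambda^{1-d}H_{\Gamma'}$, with $H_{\Gamma'}$ sufficiently ample. By (2.2), the sheaf in the sum has maximal slope at most $Cm-c\lambda^{d-1}i$. So only the terms with $i\leq C\lambda^{1-d}m$ contribute, and their total rank is at most $C\lambda^{1-d}m^d$. By (4.3), the sum is at most $C\lambda^{1-d}m^{2d}$.

For large $\lambda$, some nonzero section of $mA$ therefore has multiplicity at least $bm$ along $\Gamma$. Restrict it to a very general $F\times\{x\}$ and pull it back to $Y$. This contradicts Corollary 4.4, and proves the claim.

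Thus a generic isomorphism $\mathcal O^d\to\mathcal N$ degenerates only along divisors that are vertical for $L_1+L_2$, hence for $L_1$. The generic isomorphism $p_1^*\mathcal T_F\to\mathcal N$ is then a map between bundles of $L_1$-degree zero. So it is an isomorphism along all $L_1$-horizontal divisors. Hence the pullback of $\mathcal T_F$ to some finite Galois cover $F'\to F$ is trivial on a large open set.

As $k(F')=\mathbb C$, the sections of this pullback without horizontal poles form a $d$-dimensional representation of the Galois group. Evaluating along a horizontal divisor shows that its inertia group acts trivially. The quotient of $F'$ by the kernel of the representation gives the required cover. ∎

## 5. The irregularity of a parallelizable simple pair

We use two results from non-abelian Hodge theory. Let $U$ be smooth and quasi-projective.

* [Moc, Chapter 16]. An irreducible algebraic flat bundle on $U$ underlies a harmonic bundle that is good wild on some normal crossing compactification. In particular, the characteristic polynomial of the Higgs field is algebraic. Locally along the boundary, after a ramified cover, each eigenform is $d\mathfrak a$ plus a logarithmic form. Up to a constant factor, the $\mathfrak a$ are the irregular values of the connection.
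* [CDY, Corollary B]. Suppose that $\pi_1(U)$ has a Zariski dense representation in a nontrivial connected semisimple group. Then a proper modification of a finite étale cover of $U$ has a dominant morphism to a positive-dimensional variety of log general type.

**Proposition 5.1.** *Let $(F,L)$ be a smooth simple pair of dimension $d\geq2$, whose tangent bundle is trivial on a large open set $U$. Then $\operatorname{Alb}(F)$ is an elliptic curve. A nonzero holomorphic $1$-form on $F$ has no zero in $U$.*

*Proof.* We may assume that $F\setminus U$ is a normal crossing divisor. Since $H^0(U,\mathcal O_U)=\mathbb C$, the Lie algebra $\mathfrak h=H^0(U,\mathcal T_U)$ has dimension $d$. All algebraic tensors on $U$, and on its finite étale covers, are constant in the frame $\mathfrak h$. In particular nonzero $1$-forms have no zeros in $U$.

*Step 1: some nonzero form in $\mathfrak h^\vee$ is closed.* Otherwise $\mathfrak h$ is perfect, so it has a simple quotient $\mathfrak s$. The adjoint action of $\mathfrak h$ defines a flat connection $\nabla$ on $\mathfrak s\otimes\mathcal O_U$, with structure group $S=\operatorname{Aut}^0(\mathfrak s)$.

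Consider a $\nabla$-stable algebraic subbundle of a tensor construction. Its first Chern class vanishes in $H^2(U,\mathbb C)$, so it has degree zero. The ratios of its Plücker coordinates then lie in $k(F)=\mathbb C$. So it is constant, and comes from an $\mathfrak s$-submodule. In particular $\nabla$ is irreducible.

The Higgs field given by [Moc] has constant characteristic polynomial, so its eigenforms $\eta$ lie in $\mathfrak h^\vee$. By their local shape, $d\eta$ is a logarithmic $2$-form. It is exact on $U$, so it vanishes by Deligne's degeneration theorem. By assumption $\eta=0$. So the irregular values vanish, and $\nabla$ has regular singularities.

Monodromy-invariant lines in tensor constructions are therefore algebraic, hence $S$-invariant. By Chevalley's theorem, the monodromy is Zariski dense in $S$. Now [CDY] gives a dominant map from a cover of $U$ to a variety of log general type. Its log pluricanonical forms pull back to tensors with nonconstant ratios, a contradiction.

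*Step 2.* A nonzero closed form is not exact, since $H^0(U,\mathcal O_U)=\mathbb C$. So $H^1(U,\mathbb C)\neq0$. If $H^1(F,\mathbb C)$ were zero, there would be a relation in $\operatorname{Pic}(F)$ among the boundary divisors, hence a nonconstant unit on $U$. So $\operatorname{Alb}(F)\neq0$. The Albanese map $a$ is a submersion on $U$, hence surjective.

Suppose that $\dim\operatorname{Alb}(F)\geq2$. By simplicity, $L$ is $a$-big, and big on the preimage of a very general complete intersection curve. By Riemann–Roch, $\mathcal E=a_*\mathcal O(K_F+lL)$ has positive degree on that curve for $l\gg0$.

By Kawamata–Viehweg vanishing and [Hac], $\mathcal E$ is a GV-sheaf. So all its cohomology support loci lie in
$$V^0=\{M\in\operatorname{Pic}^0\mid H^0(\mathcal E\otimes M)\neq0\}.$$
If $V^0$ were finite, the Fourier–Mukai transform of $\mathcal E$ would have finite support, forcing $c_1(\mathcal E)\equiv0$. Hence uncountably many effective divisors are numerically equivalent to $K_F+lL$. They are all vertical, which contradicts simplicity. ∎

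## 6. The elliptic factor

*Proof of Theorem 1.5.* The inequality is Lemma 2.4(1). Assume $\delta(\mathcal T_X)=0$.

*Step 1: a family of genus one curves.* Let $f$, $F$ and $d$ be as in Lemma 2.2. Then $K_F\cdot L^{d-1}=0$. If $d=1$, the curve $F$ has genus one. If $d\geq2$, apply Theorem 3.2 to $\Omega_X\oplus\mathcal O_X$ and restrict to $F$. By Lemma 2.2(2), the hypotheses of Theorem 4.1 hold.

Spread out the resulting cover of $F$ and take a Galois closure. We obtain a finite Galois cover $\hat X\to X$, with $\hat X$ normal and group $G$, which is unramified along horizontal divisors. Put $\hat k=k(\hat X)$. By Proposition 5.1, the generic fiber over $\hat k$ has irregularity one. Its Albanese map defines a $G$-stable genus one function field
$$\hat k\subset K_1\subset\mathbb C(\hat X).$$
Finite extensions of $\hat k$ are unramified along horizontal divisors, so we may enlarge $\hat k$ when needed.

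The fields $K_1$ and $\hat k$ define foliations $\mathcal K\subset\mathcal F\subset\mathcal T_X$, of ranks $d-1$ and $d$. A nonzero regular differential $\eta$ of $K_1/\hat k$ has no horizontal zeros or poles as a form on $\mathcal F$. With Lemma 2.2(3), this shows that $\mathcal F$ and $\mathcal K$ have degree zero.

*Step 2: the curves do not degenerate.* Let $D\subset X$ be a vertical prime divisor that is not null. Let $\hat D\subset\hat X$ lie over it, and put $v=\operatorname{ord}_{\hat D}$.

**Claim.** *Either $v$ is trivial on $K_1$, or the following holds after enlarging $\hat k$: the valuation $v$ is nontrivial on $\hat k$, the curve $K_1/\hat k$ has good reduction at $v$, and $\hat D$ dominates the special fiber.*

The normalization of $\hat D$ is a corank one pair. Let $\hat V$ be one of its horizontal divisors, with image $V\subset D$. By Lemmas 2.3 and 2.4, the following hold at a general point of $V$:

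* the divisor $D$ is smooth, and no other vertical divisor contains $V$;
* the foliations $\mathcal K$ and $\mathcal F$ are regular.

So near a general point of $\hat V$, the cover $\hat X\to X$ simply extracts a root of the equation of $D$.

Assume that $v$ is nontrivial on $K_1$. Let $\kappa\subset\kappa_1$ be the residue fields of $\hat k\subset K_1$. The valuation $v|_{K_1}$ is divisorial, so $\operatorname{trdeg}\kappa_1=n-d$. Also $D$ is $\mathcal K$-invariant, so $\mathcal K$ lifts to a regular foliation near each $\hat V$.

First, $\kappa\subset k(\hat D)$. Indeed, an element of $\hat k$ that is a unit along $\hat D$ has vertical divisor, so it is a unit along each $\hat V$.

Second, $\kappa_1\not\subset k(\hat D)$. A horizontal pole of an element of $K_1\setminus\hat k$ gives a horizontal $\mathcal K$-invariant divisor $R\subset X$. By Lemma 2.4(2) and (2.1), $\langle D,-\rangle$ is a positive multiple of $\alpha$. So $R\cap D$ has a horizontal component $V$, which is $\mathcal K$-invariant. If $\kappa_1\subset k(\hat D)$, then $\kappa_1$ restricts injectively to $\hat V$. This gives $n-d$ independent first integrals of a rank $d-1$ foliation on an $(n-2)$-fold, which is impossible.

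Since $k(\hat D)$ is algebraically closed in $\mathbb C(\hat D)$, the extension $\kappa_1/\kappa$ is transcendental. Thus $v$ is nontrivial on $\hat k$, and $\kappa_1/\kappa$ is the function field of a curve. Moreover $D$ is $\mathcal F$-invariant. Near each $\hat V$, the foliation $\mathcal F$ lifts to a regular foliation, which restricts on $\hat D$ to the relative tangent sheaf over $\kappa$.

Enlarge $\hat k$ and rescale $\eta$ so that it is regular and nonzero along $\hat D$. Its poles are vertical, so it is regular along every $\hat V$. Write $\eta=\psi\,d\phi$, where $\phi\in K_1$ is a unit whose residue is transcendental over $\kappa$. Then $\psi$ is a unit. So $\eta$ restricts to a nonzero differential $\bar\eta$ of $\kappa_1/\kappa$.

Let $p$ be a place of $\kappa_1/\kappa$. A nonconstant function with poles only at $p$ does not lie in $k(\hat D)$, so it has a pole along some $\hat V$. Hence $\hat V$ lies over $p$. A pole of $\bar\eta$ at $p$ would give a pole along $\hat V$. So $\bar\eta$ is regular, and $\kappa_1/\kappa$ has positive genus.

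After a further extension, take a regular semistable model of $K_1/\hat k$ at $v$. Divisorial valuations centered at closed points have residue curves of genus zero. So the center of $v$ is a component of positive genus of the special fiber. This proves the claim.

*Step 3: conclusion.* The $j$-invariant of $K_1/\hat k$ is $G$-invariant, so it lies in $k(X)$. By the claim, all its poles are null. By (2.3), it is constant. After enlarging $\hat k$, we have $K_1=\hat k(E_0)$ for a complex elliptic curve $E_0$.

Let $\tilde X$ be an equivariant resolution of $\hat X$. The general fibers over $\hat k$ map onto translates of a $G$-stable elliptic curve in $\operatorname{Alb}(\tilde X)$. Dividing by a $G$-stable complementary abelian subvariety gives an equivariant map $\tilde X\to E$ to an elliptic curve, nonconstant on those fibers. By Lemma 2.2(1), $L$ is big on the general fibers of this map.

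The map factors through $K_1$. By the claim, every vertical divisor of $\hat X$ that is not null dominates $E$. So its inertia group acts trivially on $E$. Finally, divide $\hat X$ and $E$ by the subgroup of $G$ acting through translations. The remaining group is cyclic, fixes a point of $E$, and has inertia only over null divisors. ∎

## 7. Quotients of Fano bundles

**Lemma 7.1.** *Let $X'\to E$ and $G$ satisfy (1) and (2) of Theorem 1.2. Assume that the action is free in codimension one, and that a terminal projective variety $X$ is crepant birational to $X'/G$. Then $-K_X$ is nef with $\nu(-K_X)=n-1$. Moreover, $c_1(X)^{n-2}\cdot c_2(X)=0$ if and only if (3) holds.*

*Proof.* Let $L=-rK$, with $r$ so divisible that $L$ is Cartier on $X$ and on $X'/G$. The direct images on $E$ of the multiples of $L$ are flat bundles. Since $\pi_1(E)$ is abelian, they are nef of degree zero. So $L$ is nef, $\chi(X',lL)=0$, and $\nu(L)=n-1$. Riemann–Roch on a resolution of $X$ gives
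$$\chi(X,lL)=\frac{c_2(X)\cdot L^{n-2}}{12\,(n-2)!}\,l^{n-2}+O(l^{n-3}).\tag{7.1}$$

All the varieties involved have rational singularities. So $\chi(X,lL)$ is the average over $G$ of the Lefschetz numbers of $lL$ on an equivariant resolution of $X'$. The identity contributes zero. By the holomorphic Lefschetz formula, fixed components lying over codimension at least three contribute $O(l^{n-3})$.

A fixed component $V\subset X'$ of codimension two is a divisor in a fiber. So $X'$ is smooth at its generic point, and $L|_V$ is ample. Since $X'/G$ is canonical, the normal eigenvalues are $\zeta^{\pm1}$. Then $V$ contributes
$$\frac{L^{n-2}\cdot V}{(n-2)!\,|1-\zeta|^2}\,l^{n-2}+O(l^{n-3}),$$
whose leading coefficient is positive. Compare with (7.1). ∎

**Example 7.2.** Let $G$ have order $m\in\{2,3,4,6\}$ and act on $E$ as in Theorem 1.2. Let $S$ be $\mathbb P^1\times\mathbb P^1$ if $m=2,4$, and the toric del Pezzo surface of degree six if $m=3,6$. The group $G$ acts on $S$ by rotating the fan.

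Let $M$ be the character lattice. An equivariant homomorphism $\varphi\colon M\to\operatorname{Pic}^0(E)$ defines a semi-abelian threefold with a $G$-action. It has an equivariant compactification $X'\to E$ that is locally constant with fiber $S$.

The fixed points are isolated and lie in the semi-abelian part. So $X=X'/G$ has terminal singularities of type $\frac1r(1,-1,\pm1)$, and Cartier index $m$. It is fibered in rational surfaces over $\mathbb P^1$, hence rationally connected. By Lemma 7.1, $\nu(-K_X)=2$ and $c_1(X)\cdot c_2(X)=0$.

If $\Delta_S$ is the anti-canonical polytope, then
$$H^0(X',-lK_{X'})=\bigoplus_{u\in l\Delta_S\cap M}H^0(E,\varphi(u)).$$
So $\kappa(-K_X)=2$ for $\varphi=0$. A very general $\varphi$ is injective and gives $\kappa(-K_X)=0$.

The same construction with $m=2$ and $S=(\mathbb P^1)^{n-1}$ gives rationally connected terminal $n$-folds with $\nu(-K_X)=n-1$ and $\kappa(-K_X)=0$, for every $n\geq3$.

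**Example 7.3.** Let $S\subset\mathbb P^6$ be the smooth Fano fourfold defined by two general cubics of the form $f(x_0,\dots,x_4)+g(y_0,y_1)$. Let $G=\mu_3$ scale the variables $y_i$, and act on $E$ with the same tangent character. Then $(E\times S)/G$ has transversal $\frac13(1,1,1)$ singularities along three surfaces.

Its crepant resolution $X$ is a smooth rationally connected fivefold with $-K_X$ nef, $\nu(-K_X)=4$ and $c_1(X)^3\cdot c_2(X)=0$. It is simply connected, so no quasi-étale cover of $X$ maps onto an elliptic curve.

## 8. Proof of main theorems

*Proof of Theorem 1.2.* Sufficiency is Lemma 7.1. Conversely, assume $c_1(X)^{n-2}\cdot c_2(X)=0$. By [IJL, Theorem 1.6], $-K_X$ is not big. So a Cartier multiple $L$ of $-K_X$ has $\nu(L)=n-1$.

As $X$ is smooth in codimension two, equality holds in Theorem 1.5 on a resolution that is an isomorphism over the smooth locus. We obtain a cyclic cover with group $G$. Replace $X$ by a small $\mathbb Q$-factorialization, and let $D$ be the branch divisor on $X$. Its components are null.

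*Contracting $D$.* Choose $\varepsilon>0$ with $(X,\varepsilon D)$ klt, and write
$$K_X+\varepsilon D+(2n+1)L=sL+\varepsilon D.$$
The positive part of the divisorial Zariski decomposition of this divisor is $sL+D'$, with $0\leq D'\leq\varepsilon D$. We claim that $D'=0$.

Otherwise let $i$ be maximal with $D'\cdot L^i\cdot H^{n-1-i}>0$. Then $i\leq n-3$. For the form defined by $L^iH^{n-2-i}$ we have $L^2>0$ and $D'\cdot L=0$. Movability gives $D'^2=D'\cdot(sL+D')\geq0$. By the Hodge index theorem, $D'$ lies in the kernel of the form. This contradicts $D'\cdot H>0$.

Hence the minimal model program for $sL+\varepsilon D$, with ample scaling, contracts $D$ after finitely many steps [BCHM]. By the bound $2n$ on the lengths of extremal rays, each step is $L$-trivial and $L$ remains nef and Cartier. We get a crepant birational contraction $X\dashrightarrow X_0$.

*The fibration.* The induced cover $X_0'\to X_0$ is quasi-étale. So $X_0'$ is canonical, $-K_{X_0'}$ is nef, and the map to the elliptic curve is a morphism. The components of its general fibers are weak Fano, hence rationally connected.

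By [Wan, Theorem A], the Albanese map of a klt projective variety with nef anti-canonical divisor is a locally constant fibration. So the Stein factorization $X_0'\to E$ is the Albanese map, $E$ is elliptic, and the fibration is locally constant. The group $G$ acts faithfully on $H^0(E,\Omega_E)$, hence by group automorphisms for a suitable origin.

Let $X'\to E$ be the relative anti-canonical model. It satisfies (1) and (2), and the action remains free in codimension one. The map $X\dashrightarrow X'/G$ is a crepant birational contraction. Condition (3) follows from Lemma 7.1. ∎

*Proof of Corollary 1.3.* If $X$ does not have the stated structure, then $c_1(X)^{n-2}\cdot c_2(X)>0$ by Ou's inequality and Theorem 1.2. Since $\nu(-K_X)=n-1$, Kawamata–Viehweg vanishing gives $H^i(X,lL)=0$ for $i\geq2$, where $L$ is a Cartier multiple of $-K_X$. Formula (7.1) holds for $X$, so $h^0(X,lL)\geq\chi(X,lL)\geq cl^{n-2}$ for large $l$. ∎

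*Proof of Corollary 1.4.* Apply Theorem 1.2. The fiber of $X'\to E$ is a Du Val del Pezzo surface, so $X'$ is Gorenstein. The Cartier index of the canonical divisor is preserved by crepant birational maps of klt varieties. So the index of $K_X$ divides $|G|$.

Among the collections allowed by [IJL, Corollary 1.4(3) and Table 1], only the four listed have index dividing $4$ or $6$. Their indices are $2,3,4$ and $6$, so Example 7.2 realizes each of them. ∎

## References

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[CaP] J. Cao, M. Păun, *Jet estimates and canonical non-vanishing – A survey*, arXiv:2612.21064.

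[CDY] B. Cadorel, Y. Deng, K. Yamanoi, *Hyperbolicity and fundamental groups of complex quasi-projective varieties (II): via non-abelian Hodge theories*, arXiv:2512.15367.

[CP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

[Del] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.

[Dru] S. Druel, *On foliations with nef anti-canonical bundle*, Trans. Amer. Math. Soc. 369 (2017).

[EKL] L. Ein, O. Küchle, R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. 42 (1995).

[FM] H. Fang, B. Ma, *On a fully nonlinear elliptic equation with differential forms*, arXiv:2309.15451.

[Hac] C. Hacon, *A derived category approach to generic vanishing*, J. Reine Angew. Math. 575 (2004).

[IJL] M. Iwai, C. Jiang, H. Liu, *Miyaoka type inequality for terminal threefolds with nef anti-canonical divisors*, arXiv preprint, 2023.

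[IMM] M. Iwai, S. Matsumura, N. Müller, *Minimal projective varieties satisfying Miyaoka's equality*, Proc. Lond. Math. Soc. 131 (2025).

[Lan] A. Langer, *Moduli spaces of sheaves in mixed characteristic*, Duke Math. J. 124 (2004).

[Liu] H. Liu, *Kawamata–Miyaoka type inequality for varieties with nef anticanonical divisor*, arXiv:2608.26597.

[Moc] T. Mochizuki, *Wild harmonic bundles and wild pure twistor $D$-modules*, Astérisque 340 (2011).

[OAI] OpenAI, *Log abundance in characteristic zero*, preprint, 2026.

[Ou] W. Ou, *On generic nefness of tangent sheaves*, Math. Z. 304 (2023).

[PT] M. Păun, S. Takayama, *Positivity of twisted relative pluricanonical bundles and their direct images*, J. Algebraic Geom. 27 (2018).

[SvH] Y. Shenfeld, R. van Handel, *The extremals of Minkowski's quadratic inequality*, Duke Math. J. 171 (2022).

[Tom] M. Toma, *A note on the cone of mobile curves*, arXiv:0908.0640.

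[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).

[Wan] J. Wang, *Structure of projective varieties with nef anticanonical divisors: the case of log terminal singularities*, Math. Ann. 384 (2022).
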